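\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\cE}{\mathcal{E}}
\providecommand{\cG}{\mathcal{G}}
\providecommand{\cP}{\mathcal{P}}
\providecommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Kindler--Safra theorem for all slices of the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Friedgut--Kalai--Naor theorem for the slice $\binom{[n]}{k}$, due to Filmus, shows that a Boolean function which is $\epsilon$-close to degree~$1$ is $O(\epsilon)$-close to a function of $\max(1,O(\sqrt{\epsilon}/p))$ coordinates, where $2 \leq k \leq n-2$ and $p = \min(k/n,1-k/n)$. We extend this theorem to every degree.

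On any slice, a Boolean function which is $\epsilon$-close to degree~$d$ is $2^{O(d)}\epsilon$-close to a degree~$d$ polynomial with integer coefficients. This polynomial is Boolean when $\epsilon \leq (p/C)^{2d}$, and it depends on $O_d(\max(1,\sqrt{\epsilon}/p^d))$ coordinates when $2d \leq k \leq n-2d$. The exponential dependence on $d$, the power $p^{2d}$, the size $\sqrt{\epsilon}/p^d$ and the range of $k$ are all optimal.

We also find the optimal powers of $\epsilon$ for approximation by a junta of bounded size and by a Boolean function of degree $d$, both on the slice and on the biased cube. This answers two questions of Dinur, Filmus and Harsha.
\end{abstract}

\section{Introduction} \label{sec:intro}

A recurring theme in the analysis of Boolean functions is that a $\{0,1\}$-valued function which almost has low degree must be simple. On the Boolean cube $\{0,1\}^n$, Friedgut, Kalai and Naor~\cite{FKN} showed that a Boolean function close to degree~$1$ is close to a function of one coordinate. Kindler and Safra~\cite{KS} showed that a Boolean function close to degree~$d$ is close to a \emph{junta}, a function of boundedly many coordinates.

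We study the same question on the slice
\[
 \binom{[n]}{k} = \Bigl\{ x \in \{0,1\}^n : \sum_{i=1}^n x_i = k \Bigr\},
\]
whose density $p = \min(k/n,1-k/n)$ may be arbitrarily small. Filmus~\cite{FilmusFKN} settled the case of degree~$1$. He proved that if $2 \leq k \leq n/2$ and a Boolean function $f$ is $\epsilon$-close to degree~$1$ (in squared $L_2$ distance), then $f$ or $1-f$ is $O(\epsilon)$-close to a maximum of at most $\max(1,O(\sqrt{\epsilon}/p))$ coordinates. In particular, one coordinate suffices when $\epsilon$ is a small multiple of $p^2$.

Our main theorem, Theorem~\ref{thm:main}, contains this result as the case $d=1$. Let $f$ be a Boolean function on an arbitrary slice which is $\epsilon$-close to degree~$d$. We show that $f$ is $C^d\epsilon$-close to a degree~$d$ polynomial $g$ with integer coefficients, where $C$ is an absolute constant. If $\epsilon \leq (p/C)^{2d}$ then $g$ is Boolean and the error is at most $2\epsilon$. If $2d \leq k \leq n-2d$ then $g$ depends on $O_d(\max(1,\sqrt{\epsilon}/p^d))$ coordinates. Examples show that each of these bounds has the correct form.

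\paragraph{Comparison to other structure theorems}

Keller and Klein~\cite{KK} proved that $f$ is $2\epsilon$-close to a Boolean degree~$d$ function when $\epsilon \leq p^{C_0 d}$, for an unspecified constant $C_0$, and suggested looking for a version without the restriction on $\epsilon$. Our theorem is such a version, and it extends their conclusion to the optimal power $p^{2d}$. We use their theorem on slices of constant density.

Dinur, Filmus and Harsha~\cite{DFH} characterized the Boolean functions close to degree~$d$ on the $p$-biased cube, and a preliminary version of their paper also treats the slice. They obtain error $O_d(\epsilon)$ with an integer polynomial having $O_d(p^{-d})$ monomials, and for fixed $d$ the threshold $p^{2d}$ on the cube can be read off from their characterization. The optimal dependence of the error on $d$ and the optimal number of coordinates appear to be new even on the biased cube.

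Amireddy et al.~\cite{ABSSW} recently analyzed a low-degree test for group-valued functions on slices with $4d \leq k \leq n/2$. Their result concerns Hamming distance rather than $L_2$ distance, and it loses a factor $O_d(1)$.

The case $\epsilon = 0$ was treated by Filmus and Ihringer~\cite{FI} and by Filmus~\cite{FilmusJunta}, who showed that $k \geq 2d$ is the exact condition for Boolean degree~$d$ functions to be juntas. Our bound on the number of coordinates is proportional to the junta size at $\epsilon=0$. That size is known to be $2^{O(d)}$ for $k \geq 2^{O(d)}$, and we do not improve the known bound for smaller $k$.

\paragraph{On the proof}

We follow the restrict-and-glue strategy of David et al.~\cite{DDGKS} and of~\cite{DFH}: restrict $f$ to random sub-slices of constant density, approximate each restriction, and glue the approximations coefficient by coefficient. A function on a slice has many polynomial representations, so gluing requires a canonical one. Junta representations, used in~\cite{DFH}, are canonical only when the sub-slice is exponentially large in $d$. The ballot basis, used in~\cite{ABSSW}, is always available, but we do not control the size of its coefficients.

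We use instead the representation which is harmonic in a \emph{random set of $2d$ coordinates}. On average, this representation turns $L_2$ bounds on integer-valued functions into $\ell_1$ bounds on coefficients, at a cost of $2^{O(d)}$. We glue by averaging, and restore integrality by randomized rounding~\cite{RT}. The number of coordinates is bounded separately, by following $g$ along a chain of sub-slices of all densities.

\paragraph{Applications}

One may insist that the approximating function be a junta of bounded size, or a Boolean function of degree~$d$, and accept an error $\epsilon^\alpha$ with $\alpha<1$. Dinur, Filmus and Harsha~\cite[Section 1.1]{DFH} asked for the best exponent in each case. Theorem~\ref{thm:exponents} identifies both. The first equals an exponent which they found for approximation by constants. The second is the value of a finite extremal problem, for which we have no closed form. For $d=3$ the two exponents are $1/4$ and $1/6$.

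\paragraph{Paper organization}
Section~\ref{sec:prel} collects notation and known results. Section~\ref{sec:statement} states the two theorems, transfers them to the biased cube, and discusses optimality. The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:exponents}.

\section{Preliminaries} \label{sec:prel}

\paragraph{Notations}
Throughout, $d \geq 1$, and ``degree $d$'' means degree at most $d$. We write $a \lesssim b$ if $a \leq 2^{O(d)} b$, with an absolute constant in the exponent. The falling factorial $(a)_j = a(a-1)\cdots(a-j+1)$ satisfies $(a)_j \geq (a/3)^j$ for $a \geq j$. Hence a uniformly random $N$-subset $S$ of $[n]$ satisfies
\begin{equation} \label{eq:contain}
 \Bigl(\frac{N}{3n}\Bigr)^{|A|} \leq \Pr[A \subseteq S] \leq \Bigl(\frac{N}{n}\Bigr)^{|A|} \qquad \text{for } |A| \leq N.
\end{equation}

We identify sets with their characteristic vectors. All multivariate polynomials are reduced to multilinear form, $P = \sum_A P[A] x_A$ with $x_A = \prod_{i \in A} x_i$. We put $|P|_1 = \sum_A |P[A]|$, and let $|P|_0$ be the number of non-zero coefficients. The polynomial $P|_S$ results from setting the variables outside $S$ to zero, and $\partial_R P$ is the partial derivative with respect to all variables in $R$.

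For a function $u$ on a slice, $\|u\|^2 = \EE[u^2]$ under the uniform measure. Two functions $u,v$ are \emph{$\epsilon$-close} if $\|u-v\|^2 \leq \epsilon$. We write $u|_S$ for the restriction of $u$ to the sub-slice $\binom{S}{k}$. If $S$ is uniformly random of a fixed size at least $k$, then $\EE_S \|u|_S\|^2 = \|u\|^2$.

\paragraph{Functions on the slice}
A function on $\binom{[n]}{k}$ has \emph{degree $e$} if it is represented by some polynomial of degree $e$. The following facts are standard; see~\cite{FilmusBasis,FM}. For $j \leq n/2$, let $H_j$ be the span of the polynomials
\[
 \chi_j = (x_{a_1} - x_{b_1}) \cdots (x_{a_j} - x_{b_j}), \qquad a_1,b_1,\ldots,a_j,b_j \text{ distinct}.
\]
This is the space of homogeneous polynomials of degree $j$ which are \emph{harmonic}, that is, killed by $\sum_i \partial_i$. It has dimension $\binom{n}{j} - \binom{n}{j-1}$. The spaces $H_j$ are pairwise non-isomorphic irreducible representations of the symmetric group. The space of functions on the slice is the orthogonal sum of the $H_j$ with $j \leq \min(k,n-k)$, and the summands with $j \leq e$ make up the functions of degree $e$. Schur's lemma gives a convenient way to bound quadratic forms.

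\begin{lemma} \label{lem:schur}
 Let $\Phi$ be a permutation-invariant quadratic form on the degree $e$ functions on a slice. If $\Phi(\chi_j) \leq \gamma\|\chi_j\|^2$ for all $j \leq \min(e,k,n-k)$, then $\Phi(u) \leq \gamma \|u\|^2$ for all $u$ of degree $e$.
\end{lemma}

For $x$ uniform in $\binom{[n]}{k}$, $|A| \leq k$ and $j \leq \min(k,n-k)$ we have
\begin{equation} \label{eq:superset}
 \EE[\chi_j(x) \mid x \supseteq A] = \frac{(n-k)_j}{(n-|A|)_j} \chi_j(A).
\end{equation}
Indeed, both sides vanish unless $A$ contains exactly one element of each pair $\{a_i,b_i\}$. In that case the fraction is the probability that $x$ avoids the other $j$ elements.

Given an ordering of the coordinates, a set is a \emph{ballot set} if for all $i$, its $i$th element is in position at least $2i$. The corresponding monomials form a graded basis over every abelian group~\cite{ARS,HR} (see also~\cite[Section~2]{ABSSW}), and we use this in the following form.

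\begin{lemma} \label{lem:ballot}
 Let $0 \leq e \leq k \leq n/2$. Every degree $e$ function on $\binom{[n]}{k}$ is a unique linear combination of the $\binom{n}{e}$ monomials $x_A$ in which $A$ is a ballot set of size at most $e$. If the function is integer-valued then the coefficients are integers.
\end{lemma}

We call this combination the \emph{ballot expansion}. The $\binom{n}{e}$ monomials of degree exactly $e$ also span the degree $e$ functions, and so they form another basis.

We need a known Schwartz--Zippel type bound; see~\cite{ABSS} for sharper ones.

\begin{lemma} \label{lem:sz}
 If $1 \leq k \leq n/2$, a non-zero degree $e$ function on $\binom{[n]}{k}$ is non-zero with probability at least $(\frac{k}{18n})^e$.
\end{lemma}
\begin{proof}
 Every function has degree $k$, so we may assume $e \leq k$. We show by induction on $e$ that such a function $u$ is non-zero on at least $\binom{n-2e}{k-e}$ points. This is clear if $u$ is constant. Otherwise, for some $i \neq j$ the function $y \mapsto u(y \cup \{i\}) - u(y \cup \{j\})$ on $\binom{[n] \setminus \{i,j\}}{k-1}$ is non-zero. It has degree $e-1$, and its non-zero points yield distinct non-zero points of $u$. Finally, $\binom{n-2e}{k-e}/\binom{n}{k} = (k)_e(n-k)_e/(n)_{2e} \geq (\frac{k}{18n})^e$.
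\end{proof}

In particular, $\|\chi_j\|^2 \geq (\frac{k}{18n})^j$ for $j \leq k \leq n/2$.

\paragraph{Known structure theorems}

\begin{theorem}[Keller--Klein~\cite{KK}] \label{thm:kk}
 There is a constant $C_0$ such that for $k \leq n/2$ and $\epsilon \leq (k/n)^{C_0 d}$, every Boolean function on $\binom{[n]}{k}$ which is $\epsilon$-close to degree $d$ is $2\epsilon$-close to a Boolean degree $d$ function.
\end{theorem}

For larger $\epsilon$ we can approximate by zero. The conclusion therefore holds for every $\epsilon$ with error $2(n/k)^{C_0 d}\epsilon$.

\begin{theorem}[Filmus~\cite{FilmusJunta}, Filmus--Ihringer~\cite{FI}] \label{thm:junta}
 For $k \geq 2d$, let $J(d,k)$ be the least number such that for all $n \geq 2k$, every Boolean degree $d$ function on $\binom{[n]}{k}$ depends on at most $J(d,k)$ coordinates. Then $J(d,k) = O_d(1)$. Moreover, $J(d,k) = 2^{O(d)}$ when $k \geq C_1^d$, for an absolute constant $C_1$.
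\end{theorem}

\section{Statement of main theorem} \label{sec:statement}

\begin{theorem} \label{thm:main}
 There is an absolute constant $C$ with the following property. Let $1 \leq k \leq n-1$ and $p = \min(k/n,1-k/n)$, and suppose that $f\colon \binom{[n]}{k} \to \{0,1\}$ is $\epsilon$-close to degree $d$. Among the degree $d$ polynomials with integer coefficients, let $g$ be one closest to $f$.
 \begin{enumerate}
  \item[(a)] We have $\|f-g\|^2 \leq C^d \epsilon$.
  \item[(b)] If $\epsilon \leq (p/C)^{2d}$ then $g$ is Boolean on the slice and $\|f-g\|^2 \leq 2\epsilon$.
  \item[(c)] If $2d \leq k \leq n-2d$ then, as a function on the slice, $g$ depends on at most
  \[ J(d,pn) \cdot \max\bigl(1, C^d \sqrt{\epsilon}/p^d\bigr) \]
  coordinates.
 \end{enumerate}
\end{theorem}

Our second theorem involves two parameters, the first of which comes from~\cite{DFH}.

\begin{definition} \label{def:exponents}
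 Let $m(d)$ be the largest $m$ for which some univariate polynomial $\phi$ of degree $d$ satisfies $\phi(0),\ldots,\phi(m-1) \in \{0,1\}$ and $\phi(0) \neq \phi(1)$.

 Call a polynomial $Q$ \emph{fully sensitive} if $Q(\emptyset) = 0$ and $Q(\{i\}) = 1$ for each of its variables $x_i$. Let $s(d)$ be the largest number of variables in a fully sensitive degree $d$ polynomial which is Boolean on the cube; it is finite by~\cite{NS}. Let $M(d)$ be the largest $M$ for which some fully sensitive degree $d$ polynomial in $s(d)+1$ variables is Boolean on all inputs of weight less than $M$.
\end{definition}

These parameters satisfy $d+1 \leq m(d) \leq M(d) \leq 2d$. The first inequality follows by interpolation, and the second by taking $Q = \phi(\sum_i x_i)$ with $\phi(0)=0$. The third holds because a degree $2d$ polynomial, here $Q^2-Q$, which vanishes on all inputs of weight at most $2d$ vanishes on the entire cube.

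\begin{theorem} \label{thm:exponents}
 Let $2d \leq k \leq n-2d$, and suppose that $f\colon \binom{[n]}{k} \to \{0,1\}$ is $\epsilon$-close to degree $d$.
 \begin{enumerate}
  \item[(a)] The function $f$ is $O_d(\epsilon^{1/m(d)})$-close to a Boolean function of $O_d(1)$ coordinates.
  \item[(b)] The function $f$ is $O_d(\epsilon^{1/M(d)})$-close to a Boolean function of degree $d$.
 \end{enumerate}
 Neither exponent can be increased, for any fixed $d$ and $k \geq 2d$.
\end{theorem}

For $d = 1,2,3$ we have $m(d) = 2,4,4$ and $M(d) = 2,4,6$; see Section~\ref{sec:values}.

\subsection{Uniform theorems for the Boolean cube}

Let $\mu_p$ be the product measure on $\{0,1\}^n$ in which each coordinate has mean $p$. By symmetry it is enough to consider $p \leq 1/2$.

\begin{theorem} \label{thm:cube}
 Suppose that $f\colon \{0,1\}^n \to \{0,1\}$ is $\epsilon$-close to degree $d$ with respect to $\mu_p$, where $0 < p \leq 1/2$. Then some degree $d$ polynomial $g$ with integer coefficients satisfies the three conclusions of Theorem~\ref{thm:main} with respect to $\mu_p$, with a larger absolute constant $C$ and with $2^{O(d)}$ in place of $J(d,pn)$. Both conclusions of Theorem~\ref{thm:exponents} hold as well, and their exponents remain optimal.
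\end{theorem}
\begin{proof}
 We use the limiting argument of~\cite{FilmusFKN}. View $f$ as a function on $\binom{[N]}{\lfloor pN \rfloor}$ and let $N \to \infty$, so that $f$ is $(\epsilon+o(1))$-close to degree $d$. Each approximation supplied by the two theorems depends on a set $I$ of coordinates whose size is bounded independently of $N$. The distribution of the coordinates in $I \cup [n]$ is pointwise within a factor $1+o(1)$ of $\mu_p$.

 An approximation of degree $d$ also has degree $d$ as a function on $\{0,1\}^I$. To see this, pair each $i \in I$ with a new coordinate set to $1-x_i$, and fix the remaining coordinates. An integer-valued function on a cube has integer coefficients.

 Now fix the coordinates in $I \setminus [n]$ so as to minimize the error. Only finitely many functions on $\{0,1\}^n$ can arise, since they are integer-valued and of bounded norm. One of them arises for infinitely many $N$, and it has the required properties. Optimality of the exponents is shown in Section~\ref{sec:values}.
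\end{proof}

\subsection{The case \texorpdfstring{$d = 1$}{d = 1}}

Let us recover the theorem of~\cite{FilmusFKN} for $2 \leq k \leq n/2$. Here $J(1,k) = 1$, so if $\epsilon \leq (p/C)^2$ then $g$ is one of $0,1,x_i,1-x_i$. Otherwise we can write $g = c_0 + \sum_{i \in I} c_i x_i$ with integer coefficients and $p|I| = O(\sqrt{\epsilon})$. We may assume that $\epsilon$ is small. Then $g = c_0$ with probability at least $1/2$, so $c_0 \in \{0,1\}$, and by passing to $1-f$ we may assume $c_0 = 0$. With probability $1-O(\epsilon)$ we have both $f(x) = g(x)$ and $|x \cap I| \leq 1$. On such inputs, $f(x) = \max\{x_i : i \in I, c_i = 1\}$, where an empty maximum is $0$.

\subsection{Optimality}

\paragraph{The factor $C^d$}
Let $n = 2k \to \infty$ and $f = x_1 \cdots x_{d+1}$. The function $f - \prod_{i \leq d+1} (x_i - 1/2)$ has degree $d$, so we can take $\epsilon = 4^{-d-1}$. Pair each $i \leq d+1$ with a random new coordinate set to $1-x_i$, and fix the other coordinates at random. On the resulting sub-cube $f$ has degree exactly $d+1$, so it differs from $g$ somewhere. A random point of this random sub-cube has density $1+o(1)$ with respect to the uniform measure. Hence $\|f-g\|^2 \geq (1-o(1)) 2^{-d-1} = (1-o(1)) 2^{d+1} \epsilon$.

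\paragraph{The threshold $p^{2d}$}
Let $2d \leq k \leq n/2$, let $A_1,\ldots,A_t$ be disjoint $d$-sets, and let $f = \max_i x_{A_i}$ and $h = \sum_i x_{A_i}$. Then $\|f-h\|^2 \leq \EE[h(h-1)] \leq t^2p^{2d}$, so we can take $\epsilon = t^2p^{2d}$. For $t=2$ the function $h$ is not Boolean. By Lemma~\ref{lem:sz}, every Boolean degree $d$ function differs from $f$ with probability at least $(p/18)^d - \epsilon$, which is $\Omega_d(\sqrt{\epsilon})$ for small $p$.

\paragraph{The size $\sqrt{\epsilon}/p^d$}
In the same example, let $t = \sqrt{\epsilon}/p^d$ be even, with $tp^d \leq 1/8$ and $(d+1)t \leq n$. Consider a function depending on a set $I$ of at most $t/2$ coordinates. Choose $t/2$ blocks $A_i$ avoiding $I$, and let $\pi$ swap one element of each with its own partner $b_i$ outside $I$ and outside all blocks. For a chosen $i$, consider the event that $x$ contains $A_i$, avoids $b_i$, and contains none of the sets $A_j,\pi(A_j)$ with $j \neq i$. These events are disjoint, each has probability at least $(p/3)^d(1-p-2tp^d) \geq (p/3)^d/4$, and each implies $f(x) \neq f(\pi x)$. The function of $I$ is $\pi$-invariant, so its error is $\Omega_d(\sqrt{\epsilon})$ rather than $O_d(\epsilon)$.

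\paragraph{The range of $k$}
For $1 \leq k < 2d$, Boolean degree $d$ functions can depend on arbitrarily many coordinates~\cite{FilmusJunta}. Thus no bound as in part~(c) holds, even for $\epsilon = 0$.

\section{Proof of main theorem} \label{sec:proof}

\subsection{Proof overview}

The substitution $x_i \mapsto 1-x_i$ preserves degree and integrality, so we assume that $k \leq n/2$ and $p = k/n$. If $k \leq d$ then $f = \sum_{|A|=k} f(A) x_A$ is already an integer polynomial of degree $d$, so we assume that $k > d$.

The heart of the proof is a local-to-global lemma in which Boolean functions play no role.

\begin{lemma} \label{lem:local-global}
 Let $n \geq 8k$, and let $h$ be a degree $d$ function on $\binom{[n]}{k}$. For each $S \subseteq [n]$ of size $4k$ or $8k$, let $g_S$ be an integer-valued degree $d$ function on $\binom{S}{k}$. Suppose that $\EE_S \|h|_S - g_S\|^2 \leq \delta$ for each of the two sizes. Then $\|h-g\|^2 \lesssim \delta$ for some degree $d$ polynomial $g$ with integer coefficients.
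\end{lemma}

To prove it, we write each $g_S$ in a normal form and average each coefficient over $S$. The average is close to $h$, since averaging is a bounded operation in $L_2$. Its coefficients are close to those of a typical $g_S$, since the functions $g_S$ nearly agree with each other. Two rounding steps then make the coefficients integral.

Part~(a) of the theorem follows from the lemma and Theorem~\ref{thm:kk}. Parts~(b) and~(c) are deduced from part~(a).

\subsection{First steps}

\subsubsection{The harmonic normal form}

Let $B$ be a set of $2d$ coordinates. A polynomial $P$ is \emph{$B$-harmonic} if $\sum_{i \in B} \partial_i P = 0$. Put $L = \lcm(1,\ldots,2d+1)^3$, and note that $L = 2^{O(d)}$ by Chebyshev's estimate.

\begin{lemma} \label{lem:monomial}
 Let $A \subseteq B$ have size $t \leq d$. There are harmonic polynomials $\psi_0,\ldots,\psi_t$ in the variables of $B$, with $\psi_i$ homogeneous of degree $i$ and with all coefficients in $L^{-1}\ZZ \cap [-2^d,2^d]$, such that on $\{0,1\}^B$,
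 \[
  x_A = \sum_{i=0}^t \psi_i \cdot \binom{\sum_{j \in B} x_j - i}{t-i}.
 \]
\end{lemma}
\begin{proof}
 Let $\cP_i$ be the space of homogeneous degree $i$ polynomials in the variables of $B$, with the monomials as an orthonormal basis, and let $H_i \subseteq \cP_i$ be its harmonic subspace. Define $U_i\colon \cP_i \to \cP_t$ by $U_i x_I = \sum_{I' \supseteq I, |I'|=t} x_{I'}$. On $\{0,1\}^B$, the map $U_i$ is multiplication by the binomial coefficient in the statement.

 We have $U_i \chi_i = \chi_i e_{t-i}$, where $e_{t-i}$ is the elementary symmetric polynomial in the other $2d-2i$ variables. By Schur's lemma, $U_i$ multiplies squared norms on $H_i$ by $\binom{2d-2i}{t-i}$, and the spaces $U_iH_i$ are orthogonal. Counting dimensions shows that they span $\cP_t$. Therefore $x_A = \sum_i U_i \psi_i$, where
 \[
  \psi_i = \binom{2d-2i}{t-i}^{-1} \sum_{I \subseteq A, |I| = i} \Pi x_I
 \]
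 and $\Pi$ is the orthogonal projection of $\cP_i$ onto $H_i$. Explicitly,
 \[
  \Pi x_I = \frac{2d-2i+1}{2d-i+1} \sum_{|I'| = i} (-1)^{|I' \setminus I|} \binom{2d-i}{|I' \setminus I|}^{-1} x_{I'}.
 \]
 Indeed, by symmetry the coefficient of $x_{I'}$ is a function $c_r$ of $r = |I' \setminus I|$. Harmonicity gives $(r+1)c_r + (2d-i-r)c_{r+1} = 0$, and taking the trace of $\Pi$ gives $c_0 = \dim H_i/\dim \cP_i$.

 The claims about the coefficients follow, since $\binom{a}{r}$ always divides $\lcm(1,\ldots,a)$.
\end{proof}

\begin{lemma} \label{lem:normal-form}
 Let $B \subseteq S$ with $|S| \geq 2k$. Every degree $d$ function $u$ on $\binom{S}{k}$ is represented by a unique $B$-harmonic polynomial $u^B$ of degree $d$. If $u$ is integer-valued then the coefficients of $u^B$ lie in $L^{-1}\ZZ$. If $B \subseteq T \subseteq S$ and $|T| \geq 2k$ then $(u|_T)^B = u^B|_T$.
\end{lemma}
\begin{proof}
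 Let $|A| \leq d$ and $t = |A \cap B|$. Lemma~\ref{lem:monomial}, applied to $A \cap B$, shows that on the slice,
 \begin{equation} \label{eq:normal-form}
  x_A = x_{A \setminus B} \sum_{i=0}^t \psi_i \cdot \binom{k - i - \sum_{j \in S \setminus B} x_j}{t-i}.
 \end{equation}
 The right-hand side is $B$-harmonic and has degree $d$, which proves existence. Its coefficients lie in $L^{-1}\ZZ$, since the binomial coefficients are integer-valued on the cube. The claim about integer-valued functions now follows from Lemma~\ref{lem:ballot}.

 For $r \leq d$, the harmonic polynomials of degree $r$ in the variables of $B$ form a space of dimension $\binom{2d}{r}$. So the $B$-harmonic polynomials of degree $d$ form a space of dimension $\sum_j \binom{|S|-2d}{j} \binom{2d}{d-j} = \binom{|S|}{d}$. This equals the dimension of the space of degree $d$ functions, which proves uniqueness. Uniqueness implies the last claim.
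\end{proof}

For a polynomial $P$ in the variables of $S$, define its \emph{energy} to be
\[
 \cE_S(P) = \sum_{R \subseteq S} \, \EE_{y \in \binom{S}{k}} (\partial_R P(y))^2.
\]
The normal form of a monomial can have many terms, but only in the unlikely event that the monomial meets $B$. The next lemma shows that these two effects balance.

\begin{lemma} \label{lem:energy}
 Let $2k \leq |S| \leq 8k$, let $u$ be a degree $d$ function on $\binom{S}{k}$, and let $B$ be a uniformly random $2d$-subset of $S$. Then $\EE_B \cE_S(u^B) \lesssim \|u\|^2$. If $u$ is integer-valued then also $\EE_B |u^B|_1 \lesssim \|u\|^2$.
\end{lemma}
\begin{proof}
 Let $P$ be the right-hand side of~\eqref{eq:normal-form}. If $\partial_R P \neq 0$ then $|R| \leq d$ and $|R \setminus (A \cup B)| \leq t$, so the number of such $R$ is $\lesssim \binom{|S|}{t}$. For $y$ in the slice, $\partial_R P(y)$ is a signed sum of at most $2^d$ values of $P$ at points $z \in \{0,1\}^S$ within Hamming distance $d$ of $y$. At such a point $-d \leq k - \sum_{j \in S \setminus B} z_j \leq 3d$, and so $|P(z)| \lesssim 1$. Hence $\cE_S(P) \lesssim \binom{|S|}{|A \cap B|}$, and
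 \[
  \EE_B \cE_S((x_A)^B) \lesssim \sum_{I \subseteq A} \Pr[I \subseteq B] \binom{|S|}{|I|} = \sum_{I \subseteq A} \binom{2d}{|I|} \lesssim 1.
 \]
 The quadratic form $\Phi(u) = \EE_B \cE_S(u^B)$ is positive semidefinite and permutation-invariant. For $j \leq d$, the polynomial $\chi_j$ is a signed sum of $2^j$ monomials, so $\Phi(\chi_j) \lesssim 1 \lesssim \|\chi_j\|^2$. Lemma~\ref{lem:schur} gives the first claim.

 If $u$ is integer-valued then $\partial_R u^B(y) \in L^{-1}\ZZ$ for every $y$ in the slice. Taylor's formula $u^B = \sum_R \partial_R u^B(y) \prod_{i \in R} (x_i - y_i)$ gives
 \[
  |u^B|_1 \leq 2^d \sum_R |\partial_R u^B(y)| \leq 2^d L \sum_R (\partial_R u^B(y))^2.
 \]
 Averaging over $y$ and $B$ gives the second claim.
\end{proof}

\subsubsection{The random sub-slice argument}

Fix a set $B$ of size at most $2d$ and an even $N$ with $8d \leq N \leq n$. Let $B \subseteq T \subseteq S \subseteq [n]$ be uniformly random subject to $|S| = N$ and $|T| = N/2$. Suppose that for each such $S$ we are given a degree $d$ polynomial $P_S$ in the variables of $S$, and likewise $P_T$ for each $T$. The \emph{average} of the $P_S$ is the degree $d$ polynomial $\bar P$ with coefficients
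\[
 \bar P[A] = \EE\bigl[P_S[A] \bigm| S \supseteq A\bigr].
\]
The following is an $\ell_1$ variant of the junta agreement theorem of~\cite{DFH}.

\begin{lemma} \label{lem:glue}
 We have $\EE_S \bigl|\bar P|_S - P_S\bigr|_1 \lesssim \EE_{S,T} \bigl|P_S|_T - P_T\bigr|_1$.
\end{lemma}
\begin{proof}
 Fix $A$ with $|A| \leq d$, and condition on $T \supseteq A$. Let $S'$ be a copy of $S$ resampled given $T$, and let $S''$ be an independent copy of $S$. After removing $A \cup B$, the step $S \to S'$ is a reversible walk on a slice. It passes to a random subset of at most half the size, and then to a random superset. By homogeneity, the first move multiplies $\chi_j$ by a factor in $[0,2^{-j}]$. By~\eqref{eq:superset}, the second multiplies it by a factor in $[0,1]$. So the spectral gap is at least $1/2$, and every $\{0,1\}$-valued function $F$ satisfies
 \[
  \EE |F(S) - F(S'')| \leq 2\EE |F(S) - F(S')|.
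 \]
 Integrating over level sets extends this inequality to real-valued $F$. For $F(S) = P_S[A]$, Jensen's inequality and the triangle inequality give
 \[
  \EE\bigl[|P_S[A] - \bar P[A]| \bigm| S \supseteq A\bigr] \leq 4 \EE\bigl[|P_S[A] - P_T[A]| \bigm| T \supseteq A\bigr].
 \]
 Since $N/2 - 3d \geq N/8$, we have $\Pr[A \subseteq S] \leq 8^d \Pr[A \subseteq T]$. Multiply the two inequalities and sum over $A$.
\end{proof}

We also need to know that averaging is bounded. The proof is a calculation, which we postpone to Section~\ref{sec:averaging}.

\begin{lemma} \label{lem:averaging}
 If $|B| = 2d$ and $N = 8k$, then $\|\bar P\|^2 \lesssim \EE_S \cE_S(P_S)$, where the norm is taken on $\binom{[n]}{k}$.
\end{lemma}

\subsubsection{Randomized rounding}

\begin{lemma} \label{lem:rounding}
 Let $P$ be a degree $d$ polynomial, let $0 < \eta \leq 1$, and let $w_A \geq \EE[x_A]$ be weights. There is a degree $d$ polynomial $P'$ with coefficients in $\eta\ZZ$ such that
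 \[
  \|P' - P\|^2 + \sum_A w_A |P'[A] - P[A]| \leq 3\sum_A w_A \dist(P[A],\eta\ZZ).
 \]
\end{lemma}
\begin{proof}
 Round each coefficient independently to one of the two adjacent points of $\eta\ZZ$, preserving its expectation. If $\rho_A = \dist(P[A],\eta\ZZ)$, the rounding error has variance at most $\rho_A$ and expected absolute value at most $2\rho_A$. By independence, $\EE\|P'-P\|^2 \leq \sum_A \rho_A \EE[x_A]$. So the inequality holds in expectation.
\end{proof}

We will use the weights $w_A = \Pr[A \subseteq S]$, where $S$ is a random $8k$-set conditioned to contain a given set of at most $4d$ coordinates. These weights are admissible because $8k - 4d \geq k$.

\subsection{Approximation by an integer polynomial}

\begin{proof}[Proof of Lemma~\ref{lem:local-global}]
 Let $B \subseteq T \subseteq S \subseteq [n]$ be a uniformly random chain of sets of sizes $2d,4k,8k$. For each $B$, put $P_S = g_S^B$ and $P_T = g_T^B$, and let $\bar P$ be the average of the $P_S$.

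 \smallskip\noindent\emph{Gluing.}
 By Lemma~\ref{lem:normal-form}, $h^B - \bar P$ is the average of the polynomials $(h|_S - g_S)^B$. Given $S$, the set $B$ is uniform in $S$, so Lemmas~\ref{lem:averaging} and~\ref{lem:energy} give
 \[
  \EE_B \|h - \bar P\|^2 \lesssim \EE_{S,B} \cE_S\bigl((h|_S - g_S)^B\bigr) \lesssim \delta.
 \]
 Similarly, $P_S|_T - P_T$ is the normal form of the integer-valued function $g_S|_T - g_T$. Given $S$ and $T$, the set $B$ is uniform in $T$, so Lemmas~\ref{lem:glue} and~\ref{lem:energy} give
 \[
  \EE_{B,S} \bigl|\bar P|_S - P_S\bigr|_1 \lesssim \EE_{S,T} \bigl\|g_S|_T - g_T\bigr\|^2 \leq 4\delta.
 \]
 Fix $B$ such that $\|h - \bar P\|^2 + \EE_S \bigl|\bar P|_S - P_S\bigr|_1 \lesssim \delta$. From now on $S$ is conditioned to contain $B$.

 \smallskip\noindent\emph{First rounding.}
 The coefficients of each $P_S$ lie in $L^{-1}\ZZ$, so
 \[
  \sum_A \Pr[A \subseteq S] \dist(\bar P[A], L^{-1}\ZZ) \leq \EE_S \bigl|\bar P|_S - P_S\bigr|_1 \lesssim \delta.
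 \]
 Lemma~\ref{lem:rounding} yields $P'$ with coefficients in $L^{-1}\ZZ$ such that $\|h - P'\|^2 \lesssim \delta$ and $\EE_S |D_S|_1 \lesssim \delta$, where $D_S = P'|_S - P_S$. Since $|D_S|_0 \leq L|D_S|_1$, we get $\EE_S |D_S|_0 \lesssim \delta$.

 \smallskip\noindent\emph{Second rounding.}
 Let $B'$ be a uniformly random $2d$-subset of $S \setminus B$. Order $[n]$ by listing first $B'$ and then its complement, each in increasing order. Let $P''$ be the ballot expansion of the function $P'$ on $\binom{[n]}{k}$; it depends on $B'$ but not on $S$.

 A set $A$ of size at most $d$ is a ballot set if and only if $A \cap B'$ is one. Hence $P''|_S$ is the ballot expansion of $g_S + D_S$ on $\binom{S}{k}$. The ballot expansion of $g_S$ has integer coefficients. So every non-integer coefficient of $P''|_S$ belongs to a monomial in the ballot expansion of $D_S$.

 To expand a monomial $x_A$ of $D_S$, put $U = A \setminus B'$, expand $x_{A \cap B'}$ on the slice $\binom{S \setminus U}{k-|U|}$, and multiply by $x_U$. By Lemma~\ref{lem:ballot}, this produces at most $\binom{8k}{|A \cap B'|}$ monomials. Given $S$, the expectation of this bound is at most
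 \[
  \sum_{I \subseteq A} \Pr[I \subseteq B'] \binom{8k}{|I|} \leq \sum_{I \subseteq A} \binom{2d}{|I|} \frac{(8k)_{|I|}}{(8k-2d)_{|I|}} \lesssim 1.
 \]
 The expected number of non-integer coefficients of $P''|_S$ is therefore $\lesssim \EE_S |D_S|_0 \lesssim \delta$. Fix $B'$ such that
 \[
  \sum_{A\colon P''[A] \notin \ZZ} \Pr[A \subseteq S \mid S \supseteq B \cup B'] \lesssim \delta.
 \]
 Lemma~\ref{lem:rounding} with $\eta = 1$ gives an integer polynomial $g$ with $\|g - P''\|^2 \lesssim \delta$. Since $P'' = P'$ on the slice, $\|h-g\|^2 \lesssim \delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
 If $n < 8k$, use Theorem~\ref{thm:kk} and Lemma~\ref{lem:ballot}. Otherwise let $h$ be a degree $d$ function with $\|f-h\|^2 \leq \epsilon$. For each $S$ of size $4k$ or $8k$, Theorem~\ref{thm:kk} gives a Boolean degree $d$ function $g_S$ with $\|f|_S - g_S\|^2 \lesssim \|f|_S - h|_S\|^2$. Thus $\EE_S \|h|_S - g_S\|^2 \lesssim \epsilon$ for both sizes, and Lemma~\ref{lem:local-global} completes the proof.
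\end{proof}

\subsection{The case \texorpdfstring{$\epsilon \leq (p/C)^{2d}$}{of small epsilon}}

We need a hypercontractive estimate with an explicit power of $p$.

\begin{lemma} \label{lem:hyper}
 If $n \geq 8k$, every degree $d$ function $v$ on $\binom{[n]}{k}$ satisfies $\EE[v^4] \lesssim p^{-d} \|v\|^4$.
\end{lemma}
\begin{proof}
 By the triangle inequality we may assume that $v \in H_j$ for some $j \leq d$. We regard $v$ as a polynomial. Let $k \leq k' \leq 4k$, and let $z$ be a random $k'$-set containing $x \in \binom{[n]}{k}$. By~\eqref{eq:superset},
 \[
  v(x) = \frac{(n-k)_j}{(n-k')_j} \EE[v(z) \mid x],
 \]
 and the fraction is at most $3^j$. Jensen's inequality gives $\EE[v(x)^4] \lesssim \EE[v(z)^4]$.

 The weight of a sample from $\mu_p$ has mean and median $k$, so it lies in $[k,4k]$ with probability at least $1/4$. Together with hypercontractivity on the biased cube~\cite[Theorem~10.21]{ODonnell}, this gives
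 \[
  \EE[v^4] \lesssim \EE_{\mu_p}[v^4] \leq (9/p)^j \EE_{\mu_p}[v^2]^2.
 \]
 Finally $\EE_{\mu_p}[\chi_j^2] \leq (2p)^j \lesssim \|\chi_j\|^2$, so $\EE_{\mu_p}[v^2] \lesssim \|v\|^2$ by Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
 Let $\delta = \|f-g\|^2$, so that $\delta \lesssim \epsilon$ by part~(a). The degree $2d$ function $g^2-g$ is non-zero with probability at most $\delta$. For large $C$ we have $\delta < (p/18)^{2d}$, so $g$ is Boolean by Lemma~\ref{lem:sz}.

 If $n < 8k$ then Theorem~\ref{thm:kk} applies for large $C$, and $\delta \leq 2\epsilon$ by the choice of $g$. Otherwise, let $v$ be the orthogonal projection of $u = f-g$ onto the degree $d$ functions. Then $\delta \leq \epsilon + \|v\|^2$. Since $u$ takes values in $\{0,\pm 1\}$, H\"older's inequality and Lemma~\ref{lem:hyper} give
 \[
  \|v\|^2 = \EE[uv] \leq \delta^{3/4} \EE[v^4]^{1/4} \lesssim \delta^{3/4} p^{-d/4} \|v\|.
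 \]
 Hence $\|v\|^2 \lesssim \delta \sqrt{\epsilon/p^d}$. For large $C$ this gives $\|v\|^2 \leq \delta/2$, and so $\delta \leq 2\epsilon$.
\end{proof}

\subsection{The number of coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
 Let $J = J(d,k)$ and $\delta = \|f-g\|^2$. Then $\delta \lesssim \epsilon$, and also $\delta \leq 1$ by comparison with the zero polynomial. If $g$ is Boolean we are done, so assume that it is not.

 Let $|S| \geq 2k$. Call $S$ \emph{bad} if $g|_S$ is not Boolean; supersets of bad sets are bad. Call an ordered pair $(i,j)$ of elements of $S$ \emph{active in $S$} if $g|_S$ is not invariant under swapping $i$ and $j$. Let $a(S)$ be the number of such pairs. It is enough to prove that
 \begin{equation} \label{eq:active}
  a([n]) \lesssim n J \sqrt{\delta}/p^d.
 \end{equation}
 Indeed, some $j$ forms an active pair with at most $a([n])/n$ coordinates. The function $g$ is symmetric in all the other coordinates, so it depends only on these.

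 We start with three observations.
 \begin{enumerate}
  \item If $S$ is not bad then $a(S) \leq 2J|S|$, by Theorem~\ref{thm:junta}.
  \item If $|S| = 2k$ then $a(S) \lesssim |S| \cdot \|g|_S\|^2$. To see this, let $u^{(ij)}$ denote $u$ with $i$ and $j$ swapped. For $l \leq d$, at most $4d|S|$ ordered pairs move $\chi_l$. So Lemma~\ref{lem:schur} gives $\sum_{i \neq j} \|u - u^{(ij)}\|^2 \leq 16d|S| \|u\|^2$ for $u = g|_S$. By integrality and Lemma~\ref{lem:sz}, each active pair contributes at least $36^{-d}$ to the sum.
  \item Every pair $(i,j)$ active in $[n]$ has a \emph{witness} $W_{ij}$ of size $d+1$, such that the pair is active in every $S \supseteq W_{ij}$ of size at least $2k$. To find it, expand the non-zero function $y \mapsto g(y \cup \{i\}) - g(y \cup \{j\})$ in monomials of degree exactly $d-1$. Take a monomial $x_A$ which appears, and let $W_{ij} = A \cup \{i,j\}$. The monomials inside $S$ remain linearly independent on $\binom{S \setminus \{i,j\}}{k-1}$, so the function remains non-zero there.
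 \end{enumerate}

 Let $S_0 \subset \cdots \subset S_\ell = [n]$ be a uniformly random chain with $|S_r| = q_r n$, where $q_r = \min(2^{r+1}p,1)$. If $S_r$ is bad, then Lemma~\ref{lem:sz} applied to $g^2-g$ shows that $\|(f-g)|_{S_r}\|^2 \geq (\frac{p}{18q_r})^{2d}$. Therefore
 \begin{equation} \label{eq:bad}
  \Pr[S_r \text{ bad}] \lesssim \min\bigl(1, \delta (q_r/p)^{2d}\bigr).
 \end{equation}

 For a pair active in $[n]$, let $\beta_r(i,j) = \Pr[S_r \text{ bad} \mid S_r \supseteq W_{ij}]$, and note that $\beta_\ell(i,j) = 1$. Conditioned on $S_r \supseteq W_{ij}$, the set $S_{r+1}$ is a uniformly random superset of $W_{ij}$ of its size. Thus $\beta_{r+1}(i,j) - \beta_r(i,j)$ is the conditional probability that $S_{r+1}$ is bad while $S_r$ is not. Summing over active pairs, and using~\eqref{eq:contain} and the first and third observations, we get
 \[
  (q_r/3)^{d+1} \sum_{(i,j)} \bigl(\beta_{r+1}(i,j) - \beta_r(i,j)\bigr) \leq 2J q_r n \Pr[S_{r+1} \text{ bad}].
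 \]
 Similarly, the second and third observations give
 \[
  (q_0/3)^{d+1} \sum_{(i,j)} \beta_0(i,j) \lesssim q_0 n \EE\bigl[\|g|_{S_0}\|^2 \, 1_{S_0 \text{ bad}}\bigr] \leq q_0 n \bigl(2\delta + 2\Pr[S_0 \text{ bad}]\bigr) \lesssim q_0 n \delta.
 \]
 The differences telescope, so~\eqref{eq:bad} yields
 \[
  \frac{a([n])}{n} \lesssim \frac{\delta}{p^d} + J \sum_{r < \ell} \min\left(\frac{1}{q_r^d}, \frac{\delta q_r^d}{p^{2d}}\right).
 \]
 For $r < \ell$ the two expressions in the minimum are geometric progressions, with ratios $2^{-d}$ and $2^d$, and their product is $\delta/p^{2d}$. The sum is therefore at most $4\sqrt{\delta}/p^d$, which proves~\eqref{eq:active}.
\end{proof}

\subsection{Averaging estimate} \label{sec:averaging}

It remains to supply the calculation behind Lemma~\ref{lem:averaging}.

\begin{proof}[Proof of Lemma~\ref{lem:averaging}]
 It suffices to bound the conditional expectation of $\bar P^2$ given that the input meets $B$ in a set $Z$, for each $Z \subseteq B$ with $|Z| \leq k$. Put $n' = n-2d$ and $k' = k-|Z|$, and note that $n' \geq 6k$. Let $x$ be uniform in $\binom{[n] \setminus B}{k'}$, and given $S$, let $y$ be uniform in $\binom{S \setminus B}{k'}$.

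 Substitute $Z$ for the variables of $B$ in $P_S$ and $\bar P$, and call the results $Q_S$ and $\bar Q$. We still have $\bar Q[A] = \EE[Q_S[A] \mid S \supseteq A]$. A uniform point of $\binom{S}{k}$ meets $B$ in $Z$ with probability $(k)_{|Z|} (7k)_{2d-|Z|}/(8k)_{2d} \geq 24^{-2d}$, and so
 \begin{equation} \label{eq:conditional-energy}
  \sum_{R \subseteq S \setminus B} \EE_y (\partial_R Q_S(y))^2 \lesssim \cE_S(P_S).
 \end{equation}

 We bound $\bar Q$ by duality. In the rest of the proof, $A$ and $R$ range over subsets of $[n] \setminus B$ of size at most $\min(d,k')$. For a function $u$ of $x$, define
 \[
  \tilde u(R) = \sum_{A \subseteq R} (-1)^{|R \setminus A|} \EE[u \mid x \supseteq A], \qquad \Phi(u) = \sum_R \Pr[R \subseteq S] \, \tilde u(R)^2.
 \]
 By M\"obius inversion, $\EE[u \mid x \supseteq A] = \sum_{R \subseteq A} \tilde u(R)$. Since $\EE[x_A] = \Pr[A \subseteq S] \EE[y_A \mid S \supseteq A]$, we have
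 \[
  \EE[u \bar Q] = \EE_S \sum_{A \subseteq S} Q_S[A] \EE_y[y_A] \sum_{R \subseteq A} \tilde u(R) = \EE_S \sum_{R \subseteq S} \tilde u(R) \EE_y[y_R \, \partial_R Q_S(y)].
 \]
 The Cauchy--Schwarz inequality and~\eqref{eq:conditional-energy} give $\EE[u \bar Q]^2 \lesssim \Phi(u) \EE_S \cE_S(P_S)$. We will show that $\Phi(u) \lesssim \|u\|^2$, and the lemma follows by taking $u = \bar Q$.

 By Lemma~\ref{lem:schur}, it is enough to consider $u = \chi_j$. We have $\Phi(\chi_0) = 1$, and~\eqref{eq:superset} gives $\Phi(\chi_j) = 0$ for $j > d$. So let $1 \leq j \leq \min(d,k')$. The function $\tilde u$ changes sign when $a_i$ and $b_i$ are swapped, so $\tilde u(R) = 0$ unless $R$ contains exactly one element of each pair. There are $2^j \binom{n'-2j}{l}$ such sets of size $j+l$, and for each of them~\eqref{eq:superset} gives
 \begin{align*}
  |\tilde u(R)| &= (n'-k')_j \left| \sum_{i=0}^l (-1)^{l-i} \binom{l}{i} \frac{1}{(n'-j-i)_j} \right| \\
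  &= \frac{(n'-k')_j}{(n'-j)_j} \cdot \frac{j(j+1)\cdots(j+l-1)}{(n'-2j)_l} \leq 2^d \binom{n'-2j}{l}^{-1}.
 \end{align*}
 The second equality comes from $l$ applications of the identity $\frac{1}{(z-1)_j} - \frac{1}{(z)_j} = \frac{j}{(z)_{j+1}}$.

 Since $\Pr[R \subseteq S] \leq (8p)^j$, it follows that $\Phi(\chi_j) \lesssim p^j$. On the other hand, $\|\chi_j\|^2 \geq (\frac{k'}{18n})^j$ and $(k/k')^j \leq (1+2d/k')^{k'} \leq 3^{2d}$. Hence $p^j \lesssim \|\chi_j\|^2$, as required.
\end{proof}

\section{Proof of the optimal exponents} \label{sec:exponents}

In this section we prove Theorem~\ref{thm:exponents}. All implicit constants may depend on $d$. We assume that $2d \leq k \leq n/2$, and write $m = m(d)$, $M = M(d)$ and $J = \max_{k \geq 2d} J(d,k)$.

\subsection{First steps}

As in~\cite{DFH}, we use juntas as canonical representations.

\begin{lemma} \label{lem:canonical}
 If $|S| \geq 2k+2J$, every Boolean degree $d$ function on $\binom{S}{k}$ is represented by a unique degree $d$ polynomial in at most $J$ variables. This polynomial is Boolean on all of $\{0,1\}^S$.
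\end{lemma}
\begin{proof}
 Suppose that the function depends on the set $I$, where $|I| \leq J$. Symmetrize a degree $d$ representation over $S \setminus I$, and substitute $k - \sum_{i \in I} x_i$ for $\sum_{i \notin I} x_i$. This gives a degree $d$ representation $P$ in the variables of $I$.

 Every assignment of weight at most $2d$ to at most $2J$ variables extends to a point of the slice. So a degree $2d$ polynomial in at most $2J$ variables which vanishes on the slice is zero. Apply this to the difference of two representations, and to $P^2-P$.
\end{proof}

The next lemma is a Ramsey argument in the spirit of~\cite{FilmusJunta,DFH}.

\begin{lemma} \label{lem:ramsey}
 There is $K = K(d)$ with the following property. Let $G$ be a degree $d$ polynomial, and consider $K$ distinct sets $A$ of the same size with $G[A] \neq 0$. Then some $m$ of them have a union $U$ such that $G|_U$ is not Boolean on $\{0,1\}^U$.
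\end{lemma}
\begin{proof}
 Suppose not. By the sunflower lemma, many of the sets have the form $D \cup E_i$, where $D$ and the non-empty sets $E_i$ are pairwise disjoint. Since $G[D \cup E_i] \neq 0$, there are $D_i \subseteq D$ and $E'_i \subseteq E_i$ with $G(D_i \cup E'_i) \neq G(D_i)$. Pass to many indices for which $D_i$ is the same set $D'$, and define
 \[
  F(z) = G\Bigl(D' \cup \bigcup_{i\colon z_i = 1} E'_i\Bigr).
 \]
 The function $F$ has degree $d$ and is Boolean on inputs of weight at most $m$. By Ramsey's theorem, if $K$ is large then there are $m$ indices on which $F$ depends only on the weight of $z$. On these indices $F = \phi(\sum_i z_i)$, where $\phi$ has degree $d$, $\phi(0),\ldots,\phi(m) \in \{0,1\}$ and $\phi(0) \neq \phi(1)$. This contradicts the maximality of $m$.
\end{proof}

\subsection{Upper bounds}

We may assume that $\epsilon$ is small. If $\epsilon \leq (p/C)^{2d}$ then both bounds follow from Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:junta}. Otherwise $p$ is small as well, and since $m > d$,
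\begin{equation} \label{eq:p-squared}
 p^2 = O(\epsilon^{1/d}) = O(\epsilon^{1/m}).
\end{equation}
Errors of order $p^2$ are thus negligible. We will use this to reduce the problem to the linear part of an approximating polynomial.

\paragraph{A sparse approximation}
This step adapts the construction of~\cite{DFH}. Let $N = 4(k+J+d^2)$ and $q = N/n$, so that $q = \Theta(p)$ and $q \leq 1$. Let $T \subseteq S$ be uniformly random sets of sizes $N/2$ and $N$. Theorem~\ref{thm:kk} gives Boolean degree $d$ functions $g_S$ and $g_T$ which are $O(\epsilon)$-close to $f|_S$ and $f|_T$ on average. Let $P_S$ and $P_T$ be their representations from Lemma~\ref{lem:canonical}. These have integer coefficients, and $|P_S|_1,|P_T|_1 = O(1)$.

By Lemma~\ref{lem:sz}, $g_S|_T \neq g_T$ with probability $O(\epsilon)$. When the two functions are equal, $P_S|_T = P_T$ by uniqueness. Lemma~\ref{lem:glue} with $B = \emptyset$ therefore gives $\EE_S \bigl|\bar P|_S - P_S\bigr|_1 = O(\epsilon)$. Round each coefficient of $\bar P$ to a nearest integer, and call the result $G$. Then
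\begin{equation} \label{eq:G}
 \Pr[G|_S \neq P_S] = O(\epsilon), \qquad \text{and hence} \qquad \Pr[f \neq G] = O(\epsilon).
\end{equation}
Let $\cG = \{A : G[A] \neq 0\}$. Every $A \in \cG$ has $|\bar P[A]| \geq 1/2$, so for $|I| \leq d$,
\[
 \sum_{A \in \cG, A \supseteq I} \Pr[A \subseteq S \mid S \supseteq I] \leq 2\EE\bigl[|P_S|_1 \bigm| S \supseteq I\bigr] = O(1).
\]
Each probability on the left is $\Theta(q^{|A \setminus I|})$. Summing over $I \subseteq U$, we find that every set $U$ of size $O(1)$ satisfies
\begin{equation} \label{eq:sparse}
 \sum_{A \in \cG} q^{|A \setminus U|} = O(1).
\end{equation}

\paragraph{Counting monomials}
Let $\nu_e$ be the number of sets of size $e$ in $\cG$. We claim that for $1 \leq e \leq d$,
\begin{equation} \label{eq:dichotomy}
 \nu_e < K \quad \text{or} \quad \nu_e p^e = O(\epsilon^{1/m}).
\end{equation}
Suppose that $\nu_e \geq K$. By Lemma~\ref{lem:ramsey} and double counting, at least $\binom{\nu_e}{m}/\binom{K}{m}$ families of $m$ such sets have a union on which $G$ is not Boolean. Let $X$ be the number of these families whose union lies in $S$. By~\eqref{eq:contain}, $\EE X = \Omega((\nu_e p^e)^m)$.

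If $U$ is the union of one family, then $m$ applications of~\eqref{eq:sparse} give $\EE[X \mid S \supseteq U] = O(1)$. Hence $\EE[X^2] = O(\EE X)$, and so $\Pr[X > 0] \geq (\EE X)^2/\EE[X^2] = \Omega(\EE X)$. Since $X > 0$ implies $G|_S \neq P_S$, the claim follows from~\eqref{eq:G}.

\paragraph{The linear part}
By~\eqref{eq:p-squared} and~\eqref{eq:dichotomy}, the probability that some monomial of $G$ of degree at least $2$ is non-zero is at most $\sum_{e \geq 2} \nu_e p^e = O(\epsilon^{1/m})$. So with probability $1-O(\epsilon^{1/m})$, the function $f$ agrees with
\[
 G_1 = G[\emptyset] + \sum_{i \in I} G[\{i\}] x_i, \qquad \text{where } I = \{i : \{i\} \in \cG\}.
\]
By~\eqref{eq:G}, $G[\emptyset] \in \{0,1\}$. Passing to $1-f$ and $1-G$, we may assume that $G[\emptyset] = 0$.

If $|I| \geq K$, then~\eqref{eq:dichotomy} shows that $f$ is $O(\epsilon^{1/m})$-close to zero, which gives both bounds. So assume that $|I| < K$. Rounding $G_1$ to $\{0,1\}$ proves part~(a). For part~(b) there are two cases.

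\subparagraph{Case 1: $G(W) \notin \{0,1\}$ for some $|W| \leq M$.}
By~\eqref{eq:G}, $\Pr[W \subseteq S] = O(\epsilon)$, and so $p = O(\epsilon^{1/M})$. The function $f$ differs from zero with probability at most $Kp + O(\epsilon^{1/m}) = O(\epsilon^{1/M})$.

\subparagraph{Case 2: $G$ is Boolean on all inputs of weight at most $M$.}
Then $G|_I$ is fully sensitive, and the maximality of $M$ forces $|I| \leq s(d)$. Hence there is a fully sensitive degree $d$ polynomial $Q$ which is Boolean on $\{0,1\}^I$. It agrees with $G_1$ unless $|x \cap I| \geq 2$, which has probability $O(p^2)$. By~\eqref{eq:p-squared}, $f$ is $O(\epsilon^{1/m})$-close to $Q$. \qed

\subsection{Lower bounds and small degrees} \label{sec:values}

Fix $k \geq 2d$ and let $n \to \infty$, so that $p \to 0$. Both examples below also apply to the biased cube as $p \to 0$.

For part~(a) we use the example of~\cite{DFH}. Let $\phi$ attain $m$, let $\lambda > 0$ be small, and let $Y$ be the sum of $\lfloor \lambda/p \rfloor$ coordinates. Put $f = \phi(Y)$ if $Y < m$, and $f = 0$ otherwise. Since $(f - \phi(Y))^2 = O((Y)_m + (Y)_{2d})$ and $\EE (Y)_r \leq \lambda^r$, we can take $\epsilon = O(\lambda^m)$. The events $Y=0$ and $Y=1$ have probability $\Omega(\lambda)$, so $f$ is $\Omega(\lambda)$-far from both constants. A Boolean function of $O(1)$ coordinates is $O(p)$-close to a constant, and so it is $\Omega(\lambda)$-far from $f$.

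For part~(b), let $Q$ attain $M$, and let $f$ be its rounding to $\{0,1\}$. We can take $\epsilon = O(p^M)$. By Lemma~\ref{lem:canonical} (or by~\cite{NS} on the cube), any Boolean degree $d$ function is given by a Boolean degree $d$ polynomial $P$ in $O(1)$ variables. The restriction of $P$ to the $s(d)+1$ variables of $Q$ is not fully sensitive, so $P$ and $f$ differ on an input of weight at most $1$. Both depend on $O(1)$ coordinates, so they differ with probability $\Omega(p)$. This completes the proof of Theorem~\ref{thm:exponents}. \qed

\medskip

We finish by computing the exponents for $d \leq 3$. The inequalities following Definition~\ref{def:exponents} give $m(1) = M(1) = 2$. Together with the polynomial $z(3-z)/2$, they give $m(2) = M(2) = 4$. A cubic satisfies $\phi(0) + 6\phi(2) + \phi(4) = 4\phi(1) + 4\phi(3)$, and the only $\{0,1\}$-valued solutions of this equation are constant. Hence $m(3) = 4$.

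Next, $s(3) \leq 6$. Otherwise, averaging a fully sensitive Boolean cubic in seven variables over inputs of each weight would give a univariate cubic $\phi$ with $\phi(0) = 0$, $\phi(1) = 1$ and $\phi(2),\phi(5),\phi(7) \in [0,1]$. But interpolation gives $\phi(7) = \frac{35}{2} - 14\phi(2) + \frac{7}{2}\phi(5) \geq \frac{7}{2}$.

Finally, let $\cT$ consist of the $14$ translates of $\{0,1,3\}$ and $\{0,2,3\}$ in $\ZZ_7$, which form two disjoint Fano planes. Consider the fully sensitive cubic
\[
 Q = \sum_i x_i - \sum_{i < j} x_i x_j + \sum_{|A| = 3, \, A \notin \cT} x_A.
\]
It is Boolean on inputs of weight at most $3$. Each point lies in six triples of $\cT$, and each pair lies in two. By inclusion--exclusion, a $4$-set contains one triple of $\cT$ if its complement is in $\cT$, and two otherwise, so $Q$ takes the value $1$ or $0$ on it. A $5$-set contains $14-12+2 = 4$ triples of $\cT$, so $Q$ takes the value $1$ on it. Thus $Q$ is Boolean on all inputs of weight less than $6$, and restricting it to $s(3)+1$ variables shows that $M(3) = 6$.

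\end{document}
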